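# A martingale proof of the joint continuity of the local times of multifractional Brownian sheets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\{B^{H(t)}(t)\}$ be an $(N,d)$-multifractional Brownian sheet. Meerschaert, Wu and Xiao showed, under a Hölder condition on $H$, that its local times are jointly continuous wherever $d<\sum_{\ell=1}^N 1/H_\ell(t)$. We give a short proof of this theorem from one conditional variance bound and Burkholder's inequality, without Fourier analysis. On a rectangle where $d<\sum_{\ell=1}^N 1/\sup H_\ell$, the proof applies to every Borel function $H$. The same estimates give Hölder conditions for the local times.

*Keywords:* Burkholder's inequality; joint continuity; local times; multifractional Brownian sheets

## 1. Introduction

The regularity of fractional Brownian motion is fixed by one number, its Hurst index. Letting the index depend on time gives multifractional Brownian motion, due to Peltier and Lévy Véhel [18] and Benassi, Jaffard and Roux [6]. Its anisotropic multiparameter version, the multifractional Brownian sheet (mfBs), goes back to Ayache and Léger [2] and Herbin [13]. We use the moving average form adopted by Meerschaert, Wu and Xiao [17].

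**Definition 1.1.** *Let $H=(H_1,\dots,H_N):\mathbb R_+^N\to(0,1)^N$ be a Borel function, and let $W_1,\dots,W_d$ be independent Gaussian white noises on $\mathbb R^N$. The $(N,d)$-mfBs with Hurst functional $H$ is the $\mathbb R^d$-valued field $B(t)=B^{H(t)}(t)$ with components*

$$B_i(t)=\int_{\mathbb R^N}\prod_{\ell=1}^N\Big[(t_\ell-u_\ell)_+^{H_\ell(t)-1/2}-(-u_\ell)_+^{H_\ell(t)-1/2}\Big]\,W_i(du).\tag{1.1}$$

*Here $r_+^\alpha$ means $r^\alpha$ if $r>0$ and $0$ otherwise.*

Expanding the integrand in an orthonormal basis shows that $B$ has a jointly measurable version, and we fix any such version. In [17], $H$ is also required to satisfy Condition A, which consists of uniform bounds and a Hölder condition. We do not impose it.

The main theorem of [17] (Theorem 3.4, with its Corollary 3.8) says that $B$ has a jointly continuous local time on a rectangle $I\subset(0,\infty)^N$ if $d<\sum_\ell 1/H_\ell(t)$ on $I$. For constant $H$ this was conjectured by Xiao and Zhang [20] and proved by Ayache, Wu and Xiao [4], extending the work of Ehm [12] on the Brownian sheet. For $N=1$, see Boufoussi, Dozzi and Guerbaz [8]. Stable sheets were treated by Ayache, Roueff and Xiao [3]. Ding, Peng and Xiao [11] sharpened and extended the results of [17], again for Hölder continuous $H$ and by direct moment estimates.

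The proofs in [4] and [17] follow the method of Berman [7]. The $n$th moment of a spatial increment of the local time is written as a Fourier integral, and a power of the increment must be gained from each of the $n$ frequencies. This is the hard step. It uses two-sided sectorial local non-determinism in [4]. In [17] it uses a decomposition of the Liouville sheet and local non-determinism for the increments of the pieces.

In this paper we remove that step. Moments are computed only for *non-negative* functionals of $B$, where successive conditioning suffices. To find cancellation, we cut the rectangle into thin slabs along *one* coordinate and apply Burkholder's inequality. The square function is at most the geometric mean of the largest slab contribution and the total contribution, and the estimate for non-negative functionals controls both. The other $N-1$ coordinates play no part in the martingale argument.

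Several ingredients come from earlier work. Sharing the dimension $d$ among the $N$ directions, as in Lemma 3.2, is the idea of [4], Lemma 2.2 and Remark 3.9. Splitting an integral into a martingale and a conditional mean is the mechanism of Lê's stochastic sewing lemma [14], and conditioning with a time lag appears in Matsuda and Perkowski [16]. The closest work in method is that of Butkovsky, Lê and Mytnik [10]. They obtain the local time of one-parameter fractional Brownian motion for $Hd<1$ by a Rosenthal-type sewing lemma and, following [1], they exploit finite variation. Bechtold, Harang and Kern [5] study local times of Gaussian sheets by combining multiparameter sewing with Fourier analysis. Our final union bound over a net is standard; compare Shmerkin and Suomala [19]. What we believe to be new is the one-directional reduction in Lemma 3.3, which reaches the full multiparameter range and needs no sewing lemma.

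Section 2 contains the two facts on which the proof rests. Section 3 proves existence and joint continuity. Section 4, which is not needed for the main theorem, derives Hölder conditions. We do not revisit the laws of the iterated logarithm or the level sets studied in [17].

We close with notation. We fix a rectangle $I=[a,b]=\prod_\ell[a_\ell,b_\ell]$ with $0<a_\ell<b_\ell$, and put

$$\overline H_\ell=\sup_{t\in I}H_\ell(t)\in(0,1],\qquad Q=\sum_{\ell=1}^N\frac1{\overline H_\ell}.$$

Lebesgue measure on $\mathbb R^N$ is $\lambda_N$, and $p_\sigma$ is the centered Gaussian density on $\mathbb R^d$ with covariance $\sigma^2\,\mathrm{Id}$. The norm of $L^n(\mathbb P)$ is $\|\cdot\|_n$, while $\|\cdot\|_{L^1}$ and $\|\cdot\|_{L^\infty}$ refer to functions on $\mathbb R^d$. Constants $c$ and $c_{i,j}$ are positive and finite. They may depend on $N,d,I,\overline H$, the order $n$ of the moment and any fixed exponents, and $c$ may change from line to line.

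## 2. Preliminaries

Let $\mathcal F^\ell_s$ be the completed $\sigma$-field generated by $W_1,\dots,W_d$ on the half-space $\{u:u_\ell\le s\}$. The following form of one-sided local non-determinism is the only property of $B$ that we need.

**Lemma 2.1.** *Let $t\in I$ and $1\le\ell\le N$. Then $B(t)$ is $\mathcal F^\ell_{t_\ell}$-measurable. Moreover, there is a constant $c_{2,1}$, independent of $t$, such that for $0\le s<t_\ell$, $0<\sigma\le c_{2,1}(t_\ell-s)^{\overline H_\ell}$ and every bounded Borel function $f$,*

$$\big|\mathbb E[f(B(t))\mid\mathcal F^\ell_s]\big|\le\|p_\sigma*f\|_{L^\infty}\quad\text{a.s.}\tag{2.1}$$

**Proof.** The integrand in (1.1) vanishes for $u_\ell\ge t_\ell$, which gives the first assertion. Splitting the integral at $u_\ell=s$, we write $B(t)=M+G$. Here $M$ is $\mathcal F^\ell_s$-measurable, and $G$ is independent of $\mathcal F^\ell_s$ with density $p_\rho$ for some $\rho$. Keeping only the variance contributed by $u\in[0,t]$, we get

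$$\rho^2\ge\frac{(t_\ell-s)^{2H_\ell(t)}}{2H_\ell(t)}\prod_{k\ne\ell}\frac{t_k^{2H_k(t)}}{2H_k(t)}\ge c_{2,1}^2\,(t_\ell-s)^{2\overline H_\ell}.\tag{2.2}$$

The second inequality uses $0<H_k(t)\le\overline H_k\le1$, $t_k\ge a_k$ and $t_\ell-s\le b_\ell$. The conditional expectation in (2.1) equals $(p_\rho*f)(M)$. Since $\rho\ge\sigma$, the density $p_\rho$ is the convolution of $p_\sigma$ with a probability measure, and (2.1) follows. □

We will bound the right-hand side of (2.1) by means of

$$\|p_\sigma*f\|_{L^\infty}\le\sigma^{-d}\|f\|_{L^1},\qquad\|p_\sigma*p_\varepsilon-p_\sigma\|_{L^\infty}\le c\,\varepsilon\,\sigma^{-d-1}.\tag{2.3}$$

The second inequality holds because $|\nabla p_\sigma|\le c\sigma^{-d-1}$ and $\int|y|p_\varepsilon(y)\,dy\le\sqrt d\,\varepsilon$.

The next lemma is Burkholder's inequality ([9], Theorem 9).

**Lemma 2.2.** *For each $n\ge2$ there is a constant $C_n$, depending only on $n$, such that every finite sequence of martingale differences $\xi_j\in L^n(\mathbb P)$ satisfies*

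$$\Big\|\sum_j\xi_j\Big\|_n\le C_n\Big\|\Big(\sum_j\xi_j^2\Big)^{1/2}\Big\|_n.$$

Finally, we recall the notion of local time. For a rectangle $T\subseteq I$ and a bounded Borel function $f$, write

$$A(f,T)=\int_Tf(B(t))\,dt.$$

By Fubini's theorem, conditional expectations commute with this integral. In particular, $A(f,T)$ is $\mathcal F^\ell_s$-measurable if $T\subseteq\{t:t_\ell\le s\}$.

A *local time* $L(\cdot,T)$ is a density of the occupation measure $\lambda_N\{t\in T:B(t)\in\cdot\,\}$. We say that $B$ has a *jointly continuous local time on $I$* if these densities can be chosen so that $(x,t)\mapsto L(x,[a,t])$ is continuous on $\mathbb R^d\times I$. In that case, inclusion–exclusion defines $L(x,T)$ for all rectangles $T\subseteq I$.

## 3. Existence and joint continuity of the local times

Our main result is Theorem 3.4 of [17], without Condition A.

**Theorem 3.1.** *Let $B$ be an $(N,d)$-mfBs with a Borel Hurst functional. If $d<\sum_{\ell=1}^N1/\overline H_\ell$, then almost surely $B$ has a jointly continuous local time on $I$.*

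We prove that the mollified occupation measures converge locally uniformly. Two lemmas are needed, one for non-negative functions and one for oscillating functions. Call $\nu=(\nu_1,\dots,\nu_N)$ *admissible* if

$$0\le\nu_\ell<1\quad(1\le\ell\le N),\qquad\sum_{\ell=1}^N\frac{\nu_\ell}{\overline H_\ell}=d.$$

When $d<Q$, the choice $\nu_1=\dots=\nu_N=d/Q$ is admissible. It is the only choice needed for Theorem 3.1.

**Lemma 3.2.** *Let $\nu$ be admissible and let $n\ge1$ be an integer. There is a constant $c_{3,1}$ such that for every bounded integrable $f\ge0$ and every rectangle $T\subseteq I$ with side lengths $h_1,\dots,h_N$,*

$$\|A(f,T)\|_n\le c_{3,1}\|f\|_{L^1}\prod_{\ell=1}^Nh_\ell^{1-\nu_\ell}.\tag{3.1}$$

**Proof.** We may assume that $T=\prod_\ell[\alpha_\ell,\alpha_\ell+h_\ell]$ and $\|f\|_{L^1}=1$. Take $t^1,\dots,t^n\in T$ such that, for each $\ell$, the numbers $\alpha_\ell,t^1_\ell,\dots,t^n_\ell$ are distinct. This excludes only a null set of $T^n$. Let $\delta^j_\ell$ be the distance from $t^j_\ell$ to the nearest of these numbers on its left.

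Fix $\ell$. In the product of the factors $f(B(t^j))$, consider the one with the largest $t^j_\ell$. All the others are measurable with respect to $\mathcal F^\ell_s$, where $s=t^j_\ell-\delta^j_\ell$. By (2.1) and (2.3), we may remove this factor at the cost of $c(\delta^j_\ell)^{-d\overline H_\ell}$. Repeating this $n$ times gives

$$\mathbb E\prod_{j=1}^nf(B(t^j))\le c\prod_{j=1}^n(\delta^j_\ell)^{-d\overline H_\ell}\qquad(\ell=1,\dots,N).$$

The left-hand side does not depend on $\ell$. It is therefore bounded by the geometric mean of the $N$ right-hand sides with weights $\nu_\ell/(d\overline H_\ell)$, which sum to one:

$$\mathbb E\prod_{j=1}^nf(B(t^j))\le c\prod_{\ell=1}^N\prod_{j=1}^n(\delta^j_\ell)^{-\nu_\ell}.$$

The integral of this bound over $T^n$ factorizes over $\ell$. For each of the $n!$ orderings of $t^1_\ell,\dots,t^n_\ell$, take the gaps as variables of integration. This yields

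$$\mathbb E[A(f,T)^n]\le c\prod_{\ell=1}^Nn!\Big(\int_0^{h_\ell}r^{-\nu_\ell}\,dr\Big)^n,$$

and (3.1) follows because $\nu_\ell<1$. □

The second lemma says that $A(f,T)$ is small whenever a slight smoothing makes $f$ small.

**Lemma 3.3.** *Let $\nu$ be admissible and let $n\ge2$ be an integer. There are constants $c_{3,2}$ and $c_{3,3}$ such that for every bounded integrable $f$, every rectangle $T\subseteq I$ and every integer $m\ge1$,*

$$\|A(f,T)\|_n\le c_{3,2}\Big(m^{-(1-\nu_1-1/n)/2}\|f\|_{L^1}+\|p_{\sigma_m}*f\|_{L^\infty}\Big),\tag{3.2}$$

*where $\sigma_m=c_{3,3}\,m^{-\overline H_1}$.*

**Proof.** Put $s_j=a_1+j(b_1-a_1)/m$ for $0\le j\le m$, and $s_{-1}=0$. For $1\le j\le m$, let $T_j=\{t\in T:s_{j-1}<t_1\le s_j\}$ and

$$S_j=A(f,T_j),\qquad U_j=A(|f|,T_j),\qquad R_j=\mathbb E[S_j\mid\mathcal F^1_{s_{j-2}}].$$

On $T_j$ we have $t_1-s_{j-2}\ge\min(a_1,b_1-a_1)/m$. Hence Lemma 2.1 gives, for a suitable $c_{3,3}$,

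$$\sum_j|R_j|\le\lambda_N(I)\,\|p_{\sigma_m}*f\|_{L^\infty}\quad\text{a.s.}\tag{3.3}$$

Since $S_j$ is $\mathcal F^1_{s_j}$-measurable, the variables $S_j-R_j$ with $j$ even are martingale differences, and so are those with $j$ odd. Apply Lemma 2.2 to both sequences. As $A(f,T)=\sum_jS_j$ and $|S_j-R_j|\le U_j+|R_j|$, we obtain

$$\|A(f,T)\|_n\le2C_n\Big\|\Big(\sum_jU_j^2\Big)^{1/2}\Big\|_n+(2C_n+1)\Big\|\sum_j|R_j|\Big\|_n.\tag{3.4}$$

Now $\sum_jU_j^2\le(\max_jU_j)\,A(|f|,I)$. By the Cauchy–Schwarz inequality and Lemma 3.2,

$$\Big\|\Big(\sum_jU_j^2\Big)^{1/2}\Big\|_n^2\le\Big(\sum_j\|U_j\|_n^n\Big)^{1/n}\|A(|f|,I)\|_n\le c\,m^{1/n-(1-\nu_1)}\|f\|_{L^1}^2.\tag{3.5}$$

Inserting (3.3) and (3.5) into (3.4) proves (3.2). □

**Proof of Theorem 3.1.** Take $\nu_\ell=d/Q$ for all $\ell$, and put $\theta=(1-d/Q)/8$ and $\varepsilon_k=2^{-k(d+2)}$. Define

$$L_k(x,t)=\int_{[a,t]}p_{\varepsilon_k}(B(s)-x)\,ds,\qquad D_k=L_{k+1}-L_k.$$

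Then $D_k(x,t)=A(f,[a,t])$ with $f=(p_{\varepsilon_{k+1}}-p_{\varepsilon_k})(\cdot-x)$. Clearly $\|f\|_{L^1}\le2$. For $m=2^k$, (2.3) and $\overline H_1\le1$ give

$$\|p_{\sigma_m}*f\|_{L^\infty}\le c\,\varepsilon_k\,m^{d+1}=c\,2^{-k}.$$

Thus, by Lemma 3.3, for every integer $n\ge1/(4\theta)$,

$$\|D_k(x,t)\|_n\le c\,2^{-2\theta k}\qquad\text{for all }x\in\mathbb R^d,\ t\in I,\ k\ge1.\tag{3.6}$$

The exponent in (3.6) does not depend on $n$, and this lets us take a supremum. Fix an integer $R\ge1$ and let $K=[-R,R]^d\times I$. For every sample path, $D_k$ is Lipschitz in $(x,t)$ with constant at most $c\,\varepsilon_k^{-d-1}$. Choose an $\varepsilon_k^{d+2}$-net of $K$ with at most $c\,2^{\kappa k}$ points, where $\kappa=(d+2)^2(d+N)$ and $c$ may now depend on $R$. Bound the $n$th power of the maximum over the net by the sum of the $n$th powers. For a fixed $n\ge\kappa/\theta$, this gives

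$$\Big\|\sup_K|D_k|\Big\|_n\le c\,\varepsilon_k+c\,2^{\kappa k/n}\,2^{-2\theta k}\le c\,2^{-\theta k}.$$

These bounds are summable in $k$ for each $R$. Hence, almost surely, $L_k$ converges uniformly on compact subsets of $\mathbb R^d\times I$ to a continuous function $L\ge0$.

On this event, for every $t\in I$ and every continuous $g$ with compact support,

$$\int_{\mathbb R^d}g(x)L(x,t)\,dx=\lim_{k\to\infty}\int_{[a,t]}(p_{\varepsilon_k}*g)(B(s))\,ds=\int_{[a,t]}g(B(s))\,ds.$$

So $L(\cdot,t)$ is a density of the occupation measure on $[a,t]$, and the theorem is proved. □

The local form of the theorem ([17], Corollaries 3.8 and 3.9) follows by subdivision, as in [17].

**Corollary 3.4.** *If $H$ is continuous on $I$ and $d<\sum_\ell1/H_\ell(t)$ for all $t\in I$, then almost surely $B$ has a jointly continuous local time on $I$.*

**Proof.** By continuity and compactness, $I$ can be divided into finitely many rectangles $[a^i,b^i]$ that satisfy the hypothesis of Theorem 3.1. The function $\sum_iL(x,[a^i,(t\vee a^i)\wedge b^i])$, with coordinatewise maxima and minima, is continuous in $(x,t)$ and is a local time on $[a,t]$. □

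**Remark 3.5.** The local time is also square integrable, as asserted in [17], Theorem 3.1. Indeed, suppose $s_\ell<t_\ell$ and condition on $\mathcal F^\ell_{s_\ell}$. By (2.2), the density of $B(t)-B(s)$ is at most $c|t_\ell-s_\ell|^{-d\overline H_\ell}$. By symmetry and the geometric mean used in Lemma 3.2, it is at most $c\prod_\ell|t_\ell-s_\ell|^{-d/Q}$. Therefore

$$\mathbb E\int_{\mathbb R^d}L_k(x,b)^2\,dx=\int_I\int_I\mathbb E\,p_{\sqrt2\varepsilon_k}(B(t)-B(s))\,ds\,dt\le c,$$

and Fatou's lemma gives $\mathbb E\int L(x,I)^2\,dx<\infty$.

**Remark 3.6.** Our proof has no counterpart of Proposition 2.5 of [17], the local non-determinism of increments used there in Lemma 3.7. That proposition does not hold as stated. Take $N=2$ and $H$ constant with $H_2\ne1/2$. One of the fields it concerns is

$$Y_1(t)=\int_{(\varepsilon,t_1]\times[0,\varepsilon]}(t_1-u_1)^{H_1-1/2}(t_2-u_2)^{H_2-1/2}\,W_1(du),\qquad t_1,t_2>\varepsilon.$$

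As an $L^2(\mathbb P)$-valued function of $t_2$, it is smooth with non-zero derivative. At the points $t^j=(t_1,t_2+jh)$, $j=1,2,3$, its first differences have variance of order $h^2$, while its second difference has variance $O(h^4)$. This persists if the first coordinates are made strictly increasing by a small enough perturbation. It contradicts (2.26) of [17] with coefficients $(0,1,-1)$.

## 4. Hölder conditions for the local times

In Section 3 we made no attempt to optimize exponents. Other admissible vectors give quantitative information. Assume $d<Q$, and order the coordinates so that $\overline H_1\le\dots\le\overline H_N$. Define $\tau$ by $\sum_{\ell<\tau}1/\overline H_\ell\le d<\sum_{\ell\le\tau}1/\overline H_\ell$, and put

$$\beta_\tau=N-\tau-\overline H_\tau d+\sum_{\ell=1}^\tau\frac{\overline H_\tau}{\overline H_\ell},\qquad\gamma_0=\min\Big\{1,\frac1{2\overline H_1},\frac{Q-d}2\Big\}.$$

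**Theorem 4.1.** *Let $n\ge2$ be an integer, $\beta<\beta_\tau$ and $0<\gamma<\gamma_0$. There is a constant $c_{4,1}$ such that, for all $x,y\in\mathbb R^d$,*

(i) *$\|L(x,T)\|_n\le c_{4,1}h^\beta$ for every cube $T\subseteq I$ of side $h\le1$;*

(ii) *$\|L(x,T)-L(y,T)\|_n\le c_{4,1}|x-y|^\gamma$ for every rectangle $T\subseteq I$.*

**Proof.** Almost surely $L(x,T)=\lim_kA(p_{\varepsilon_k}(\cdot-x),T)$. By Fatou's lemma, it suffices to bound these approximations uniformly in $k$.

(i) Let $\nu^*_\ell=1$ for $\ell<\tau$, $\nu^*_\tau=\overline H_\tau(d-\sum_{\ell<\tau}1/\overline H_\ell)$, and $\nu^*_\ell=0$ for $\ell>\tau$. Then $\sum_\ell(1-\nu^*_\ell)=\beta_\tau$. Every other point of the segment from $\nu^*$ to $(d/Q,\dots,d/Q)$ is admissible. Apply Lemma 3.2 with such a point close to $\nu^*$.

(ii) Write $\Delta_zF(x)=F(x+z)-F(x)$ and $\omega_j(z)=\sup_x\|\Delta_z^jL(x,T)\|_n$. Each $\omega_j$ is bounded, by Lemma 3.2.

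Choose $\eta$ with $2\gamma<\eta<\min\{1/\overline H_1,Q-d\}$. On $[0,1-\eta\overline H_1]\times[0,1)^{N-1}$, the sum $\sum_\ell\nu_\ell/\overline H_\ell$ takes every value in $[0,Q-\eta)$. Hence there is an admissible $\nu$ with $1-\nu_1\ge\eta\overline H_1$. Fix $\zeta\in(2\gamma/\eta,1)$. Increase $n$ if necessary, and choose an integer $J$, so that

$$\zeta\Big(\eta-\frac1{n\overline H_1}\Big)\ge2\gamma,\qquad J-\zeta(d+J)\ge\gamma.$$

For $0<|z|\le1$, take $m=\lceil|z|^{-\zeta/\overline H_1}\rceil$. Let $f$ be the result of applying $\Delta_z^J$, in the variable $x$, to $p_{\varepsilon_k}(\cdot-x)$. Then $\|f\|_{L^1}\le2^J$. The derivatives of order $J$ of $p_\sigma$ are bounded by $c\sigma^{-d-J}$, so

$$\|p_{\sigma_m}*f\|_{L^\infty}\le c|z|^J\sigma_m^{-d-J}\le c|z|^\gamma.$$

The first term in (3.2) is also at most $c|z|^\gamma$. Thus $\omega_J(z)\le c|z|^\gamma$ for $|z|\le1$, and by boundedness for all $z$.

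We lower the order of the difference by Marchaud's argument [15]. Expanding $\Delta_{2z}^j=\Delta_z^j(2+\Delta_z)^j$ and using $\omega_{i+1}\le2\omega_i$, we get $\omega_j(z)\le2^{-j}\omega_j(2z)+c\,\omega_{j+1}(z)$. Since $\omega_j$ is bounded, iteration gives

$$\omega_j(z)\le c\sum_{i\ge0}2^{-ij}\omega_{j+1}(2^iz).$$

As $\gamma<1$, the bound $c|z|^\gamma$ passes from $\omega_{j+1}$ to $\omega_j$ for every $j\ge1$. The case $j=1$ is (ii). □

**Remark 4.2.** By (ii) and Kolmogorov's continuity theorem, $L(\cdot,T)$ is almost surely locally Hölder continuous of every order below $\gamma_0$. The range in [17], Lemma 3.7, is $\gamma<1\wedge\alpha_\tau/(2\tau)$, where $\alpha_\tau=\sum_{\ell\le\tau}1/\overline H_\ell-d$. Since $\alpha_\tau\le\min\{1/\overline H_1,Q-d\}$, our range contains it. On the other hand, the moment bounds in [17] include the endpoint $\beta=\beta_\tau$, an explicit dependence on $n$ in (i), and a power of the side length in (ii). We do not recover these refinements, and joint continuity does not require them.
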